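\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\br}{\langle\xi\rangle}

\begin{document}

\title{\bf Gradient asymptotics and uniqueness for large solutions\\ with an arbitrary monotone absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the leading term of $\nabla u$ at the boundary for every large solution of $-\Delta u+h(u)+|\nabla u|^q=f$, $0\le q\le2$, in a bounded $C^{1,1}$ domain. The function $h$ is only continuous and nondecreasing, with the Keller--Osserman condition if $q\le1$. The class $C^{1,1}$ is optimal: in any other convex domain there is an $h$ for which the gradient of a large solution of $\Delta u=h(u)$ does not even tend to infinity. We also prove that $\Delta u=h(u)$ has at most one large solution in any bounded $C^1$ domain, for every such $h$. The curvature estimate on which the asymptotics rest is proved in the Appendix.
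\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded domain, and let $d(x)$ be the distance from $x$ to $\partial\Omega$. This paper deals with the equation
\begin{equation}\label{eq}
-\Delta u+h(u)+|\nabla u|^q=f\qquad\hbox{in }\Omega
\end{equation}
and with its \emph{large solutions}, namely the distributional solutions $u\in C^1(\Omega)$ such that
\begin{equation}\label{bc}
\lim_{d(x)\to0}u(x)=+\infty .
\end{equation}
Throughout, $h:\R\to\R$ is continuous and nondecreasing, $f\in L^\infty(\Omega)$ and $0\le q\le2$. We agree that $|\xi|^0=1$, so that $\Delta u=h(u)$ is the case $q=0$, $f=1$. If $q>1$ the gradient term alone can produce the blow-up, as in the state constraint problems of \cite{LL}, where $\nabla u$ gives the optimal feedback. If $q\le1$ the blow-up is due to $h$, and the relevant assumption is that of Keller and Osserman (\cite{K}, \cite{O}):
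\begin{equation}\label{KO}
\int^{\infty}\frac{ds}{\sqrt{H(s)}}<\infty,\qquad H(s)=\int_0^sh^+(t)\,dt .
\end{equation}

The boundary behaviour of $\nabla u$ was studied for $q=0$ in \cite{BE} and \cite{BM}. Porretta and V\'eron \cite{PV} treated \eqref{eq} in $C^2$ domains, under asymptotic hypotheses on $h$ modelled on powers and exponentials. Finer expansions are known for particular equations (\cite{Bu}, \cite{LP}). Recently Kim \cite{Ki} proved, for $\Delta u=h(u)$ in a $C^{1,1}$ domain, that $\nabla u/\sqrt{2H(u)}$ tends to the outer normal provided
\begin{equation}\label{kim}
\limsup_{s\to\infty}\frac{h(s)}{\sqrt{H(s)}}\int_s^\infty\frac{dt}{\sqrt{H(t)}}<\infty .
\end{equation}
The hypotheses of \cite{PV} and \cite{Ki} ensure that the equation can be rescaled at the length $d(x)$. They exclude, for $q=0$, slow growths such as $s(\log s)^3$, as well as functions which increase by abrupt steps.

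We remove all hypotheses of this kind. Define $P$ and $\psi$ on $[0,\infty)$ by
\begin{equation}\label{P}
PP'=h^+(s)+P^q,\quad P(0)=1,\qquad\qquad\psi(s)=\int_s^\infty\frac{dt}{P(t)} .
\end{equation}
Thus $P(s)$ is the slope of a one-dimensional solution at height $s$. The integral converges because $P'\ge P^{q-1}$ if $q>1$, and because $P^2\ge2H$ if \eqref{KO} holds. Near $\partial\Omega$ we write $\nu=-\nabla d$.

\begin{theorem}\label{main}
Let $\Omega$ be a bounded $C^{1,1}$ domain and let $u$ solve \eqref{eq}--\eqref{bc}. If $q\le1$, assume \eqref{KO}.

\smallskip\noindent{\bf A-} If $q<2$, or if $q=2$ and $\int^\infty h^+(s)e^{-2s}ds=\infty$, then
\[
\lim_{d(x)\to0}\frac{\psi(u(x))}{d(x)}=1,\qquad\lim_{d(x)\to0}\left|\frac{\nabla u(x)}{P(u(x))}-\nu(x)\right|=0 .
\]
{\bf B-} If $q=2$ and $\int^\infty h^+(s)e^{-2s}ds<\infty$, then $|d(x)\nabla u(x)-\nu(x)|\to0$ as $d(x)\to0$.
\end{theorem}

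For $q\le1$ one has $P\sim\sqrt{2H}$, so Kim's conclusion holds without \eqref{kim}. For $q=2$ one has $P^2=e^{2s}(1+2\int_0^sh^+e^{-2t}dt)$. Whenever $P\psi^\gamma$ has a positive limit $c$ for some $\gamma$, part A reads $d^\gamma\nabla u\to c\,\nu$; together with part B this gives back the rates of \cite[Theorem 1.1]{PV}. Part B is known in $C^2$ domains \cite{PV}, and is included to complete the picture.

The assumption on the boundary cannot be weakened to $C^{1,\gamma}$ for any $\gamma<1$. Indeed, we show in Theorem \ref{sharp} that in \emph{every} bounded convex domain which is not $C^{1,1}$ there is a smooth increasing $h$, satisfying \eqref{KO}, for which the large solutions of $\Delta u=h(u)$ satisfy $\liminf_{d\to0}|\nabla u|=0$. The reason is that a general $h$ has its own length scale, which may be arbitrarily small compared with $d(x)$, and at that scale the solution detects corners of its level sets. Accordingly, the main step towards Theorem \ref{main} is the construction of one solution whose level sets have bounded curvature up to $\partial\Omega$. It is carried out in the Appendix. In Section 2 we trap any large solution between normal displacements of that solution.

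Section 3 concerns uniqueness. For $\Delta u=h(u)$ with a general nondecreasing $h$, it was known in balls \cite{CD}. In other domains it required some convexity, superadditivity or similar structure of $h$ (\cite{CDG}, \cite{Ki}, \cite{LM}, \cite{LMV}, \cite{MV}). The general question is raised in \cite{CDG}, and \cite{Ki} records it as open even for ellipsoids. Theorem \ref{uniq} answers it in all bounded $C^1$ domains, and also covers \eqref{eq}.

\section{Boundary behaviour of the gradient}

Until the end of the proof of Theorem \ref{main} we work under its assumptions. We extend $d$ as the signed distance. Near $\partial\Omega$ it is $C^{1,1}$, with $|\Delta d|\le K_1$. Put $F(s,\rho)=h(s)+\rho^q$. We shall only use that $u\ge0$ satisfies \eqref{bc} and
\begin{equation}\label{app}
|\Delta u-F(u,|\nabla u|)|\le C_0\qquad\hbox{in }\{0<d\le r_0\}
\end{equation}
for some $C_0$ and some small $r_0$. We may therefore replace $h$ by a function at bounded distance from $h^+$, and assume that
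\[
h\in C^\infty(\R),\qquad h\ge1,\qquad h'>0 .
\]
In case A this changes $P$ and $\psi$ only by factors tending to $1$, by Lemma \ref{ode} below.

A $C^1$ function $v$ will be called an \emph{upper barrier} if $\Delta v\le F(v,|\nabla v|)-C_0-1$, and a \emph{lower barrier} if $\Delta v\ge F(v,|\nabla v|)+C_0+1$. For an upper barrier, $u-v$ has no positive local maximum, since it would be strictly subharmonic near such a point. The same holds for $v-u$ if $v$ is a lower barrier.

Given a small $T>0$, set for $0\le t<T$
\[
\phi(t)=\psi^{-1}(T-t),\qquad p=\phi'=P(\phi),\qquad\hbox{so that}\quad p'=h(\phi)+p^q .
\]
Changing $T$ merely translates $t$. Both $p$ and $p'$ increase to infinity. Since $\int^\infty dp/p'<\infty$, we have $p/p'\to0$ as $t\to T$. In particular $P=o(h)$ if $q\le1$.

For a $C^2$ function $w$ with $\nabla w\ne0$ we use the notation
\[
V=\frac1{|\nabla w|},\quad n=V\nabla w,\quad D=\nabla-n\,\partial_n,\quad A_{ij}=D_in_j,\quad\kappa=\operatorname{tr}A,\quad\beta=\partial_nn=-D\log V .
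\]
Thus $A$ is the second fundamental form of the level sets, and $\partial_in_j=A_{ij}+n_i\beta_j$. A dot denotes $V\partial_n$, the derivative along the gradient lines parametrized by $t=w$. From $\Delta w=\kappa/V-\dot V/V^3$ we obtain, for $v=\phi(w)$,
\begin{equation}\label{id}
\Delta v-F(v,|\nabla v|)=p\,V^{-3}\big(G(w,V)+V^2\kappa-\dot V\big),
\end{equation}
where
\[
G(t,V)=\frac{h(\phi)}p(V-V^3)+p^{q-1}(V-V^{3-q}) .
\]
Note that $G(t,1)=0$. We set
\[
a(t)=-G_V(t,1)=\frac{2h(\phi)+(2-q)p^q}{p}\le\frac{2p'}p,\qquad\theta=\frac34,\qquad\ep_0=\frac1{20} .
\]
Direct inspection gives
\begin{equation}\label{damp}
\theta a(t)\le-G_V(t,V)\le2a(t)\qquad\hbox{if }|V-1|\le\ep_0 .
\end{equation}
The symbol $\hat a$ will stand for any quantity between $\theta a$ and $2a$. If $q<2$ then $a\ge(2-q)p'/p$, while if $q=2$ then $a=(\log(p^2e^{-2\phi}))'$. Hence \emph{case A is exactly the case $\int^Ta\,dt=\infty$.}

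\begin{lemma}\label{ode}
In case A, let $R\ge1$ satisfy $RR'=F(s,R)+O(R)$ for large $s$, and $\int^\infty ds/R<\infty$. Then $V(t)=p(t)/R(\phi(t))$ satisfies $V\to1$ and $\dot V=G(t,V)+O(1)$ as $t\to T$.
\end{lemma}

\begin{proof}
By \eqref{id} in one dimension, $\dot V/V=G/V+O(V)$, and $\int^TV\,dt=\int^\infty ds/R<\infty$. The term $G/V$ has the sign of $1-V$, and $|G/V|\ge c\,a\min\{1,|\log V|\}$. Since $\int^Ta=\infty$, it follows that $\log V\to0$.
\end{proof}

The length which replaces $d(x)$ in our rescalings is
\[
\lambda(t)=\int_t^T\exp\Big(-\theta\int_t^ra\Big)dr\le T-t,\qquad\lambda'=-1+\theta a\lambda .
\]

\begin{lemma}\label{scale}
For small $T$, with $C$ independent of $T$,
\[
\lambda p'\le Cp,\qquad|\lambda'|\le C,\qquad\frac{\lambda(r)}{p(r)}\le C\,\frac{\lambda(t)}{p(t)}\quad\hbox{for }r\ge t .
\]
\end{lemma}

\begin{proof}
Let $p_0=p(t)$, $p_0'=p'(t)$, and take $p$ as the variable in the integral defining $\lambda$. As long as $p^q\le p'/4$ we have $a\ge3p'/(2p)$, so the exponential is at most $(p_0/p)^{9/8}$. This range contributes at most $8p_0/p_0'$. If $q\le1$ and $T$ is small, it is the whole range. If $q>1$ it extends at least to $p_*=\max\{p_0,(p_0'/4)^{1/q}\}$, and the rest contributes at most
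\[
\frac{p_0}{p_*}\int_{p_*}^\infty\frac{dp}{p^q}\le\frac{4p_0}{(q-1)p_0'} .
\]
This proves the first inequality, and the second follows.

The third one follows from the second if $r\le r_1:=t+2\lambda(t)$. If $r>r_1$, the bound $\theta a\le3p'/(2p)$ gives $\lambda(t)\ge2\lambda(t)(p(t)/p(r_1))^{3/2}$, that is $p(r_1)\ge2^{2/3}p(t)$. By convexity $p'(r)\ge c\,p(t)/\lambda(t)$, and we conclude since $\lambda(r)/p(r)\le C/p'(r)$.
\end{proof}

In particular, for a small $c>0$,
\begin{equation}\label{slow}
|r-t|\le c\lambda(t)\quad\Longrightarrow\quad\frac12\le\frac{\lambda(r)}{\lambda(t)}\le2,\qquad a(r)\le\frac{2p'(r)}{p(r)}\le\frac C{\lambda(t)} .
\end{equation}
We call $t$ a \emph{record} if $\lambda\le\lambda(t)$ on $[t,T)$. Since $\lambda$ is positive and tends to $0$, records accumulate at $T$. At these levels, barriers depending only on $d$ are accurate enough.

\begin{lemma}\label{first}
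In case A, let $u$ satisfy \eqref{bc} and \eqref{app}. Then $\psi(u)/d\to1$. Moreover, given $\eta>0$, for every record $t$ close enough to $T$ we have in $\{0<d\le r_0\}$
\[
u\ge\phi(t)\ \Rightarrow\ d\le T-t+\eta\lambda(t),\qquad\quad u\le\phi(t)\ \Rightarrow\ d\ge T-t-\eta\lambda(t) .
\]
\end{lemma}

\begin{proof}
If $R>0$ on $(\sigma,\infty)$ and $L=\int_\sigma^\infty ds/R<\infty$, the relation $d=\int_v^\infty ds/R$ defines a function $v(d)$ on $\{0<d\le L\}$, with $|\nabla v|=R$ and $\Delta v=RR'-R\Delta d$. Hence solutions of
\[
R_1R_1'=F(s,R_1)+(K_1R_1+C_0+1),\qquad R_2R_2'=F(s,R_2)-(K_1R_2+C_0+1)
\]
give a lower and an upper barrier, respectively.

For $R_1$ take $\sigma=0$, and $R_1(0)\ge1$ so large that $L\le r_0$. This is possible because $R_1\ge\max\{P,R_1(0)\}$.

For $R_2$ take $\sigma\ge\max_{\{d=r_0\}}u$. If $h$ is unbounded, let $\sigma$ be large and $R_2(\sigma)=0$. Then $K_1R_2+C_0+1\le F/2$, by Young's inequality if $q>1$, and because $R_2\le P=o(h)$ if $q\le1$. Thus $R_2R_2'\ge F/2$, which gives $L<\infty$. If $L<r_0$, we extend the barrier by the constant $\sigma$. If $h$ is bounded, then $q>1$, and we let $R_2(\sigma)=R_0$ be a fixed large number. Again $R_2R_2'\ge F/2$. Now $L\ge\int_{R_0}^\infty dR/(\sup h+R^q)$, and we may assume beforehand that $r_0$ is less than this number.

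Comparing $u$ with these barriers, evaluated at $d+\ep$ and $d-\ep$, and letting $\ep\to0$, we get near $\partial\Omega$
\begin{equation}\label{sand}
\int_u^\infty\frac{ds}{R_1}\le d\le\int_u^\infty\frac{ds}{R_2} .
\end{equation}
Let $Z_i=p/R_i(\phi)-1$. By Lemma \ref{ode}, $Z_i\to0$, whence $\psi(u)/d\to1$. Moreover $\dot Z_i=-\hat aZ_i+O(1)$, so that
\[
\Big|\int_{\phi(t)}^\infty\frac{ds}{R_i}-(T-t)\Big|\le\int_t^T|Z_i|\le|Z_i(t)|\lambda(t)+C\int_t^T\lambda .
\]
Along records the right-hand side is $o(\lambda(t))$.
\end{proof}

To reach the other levels we need the following result, proved in the Appendix.

\begin{proposition}\label{model}
Let $T$ be small and such that $0$ is a record. There is a smooth function $\bar w$ on $\{0<d<T\}$, with
\[
\tfrac12d\le T-\bar w\le2d,\qquad\tfrac12(T-d)\le\bar w\le2(T-d),
\]
such that $\bar u=\phi(\bar w)$ solves $\Delta\bar u=F(\bar u,|\nabla\bar u|)$. The quantities associated with $\bar w$ satisfy, for some constant $K$,
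\[
|V-1|\le\frac{\ep_0}2,\qquad|A|\le K,\qquad\int_0^Tm(t)\,dt<\infty,\quad\hbox{where }m(t)=\max_{\{\bar w=t\}}|\nabla n|^2 .
\]
\end{proposition}

We shall twice use Landau's inequality $\|g'\|_\infty^2\le4\|g\|_\infty\|g''\|_\infty$ for functions on $\R$.

\begin{proof}[Proof of Theorem \ref{main}, part A]
Fix $T$ and $\bar w$ as in Proposition \ref{model}. The symbols $V,n,A,\beta$ refer to $\bar w$. The first limit in the theorem is contained in Lemma \ref{first}.

\smallskip\noindent\emph{Step 1: $V\to1$ and $n-\nu\to0$ as $d\to0$.} By \eqref{id}, along gradient lines $\dot V=-\hat a(V-1)+O(1)$. Since $\int^Ta=\infty$, $V\to1$ uniformly. Along a geodesic of the compact hypersurface $\{\bar w=t\}$, the function $d$ is at most $2(T-t)$ and has bounded second derivative. By Landau's inequality $|Dd|\le C\sqrt{T-t}$, so $|n\cdot\nu|\to1$. The sign of $n\cdot\nu$ is then eventually constant on each gradient line, and it is positive because $d\to0$ along the line.

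\smallskip\noindent\emph{Step 2: displacing the level sets.} Let $\delta(t)$ be a $C^2$ function with $K|\delta|\le1/2$ and $|\delta'|\le\ep_0/2$. The differential of
\[
X(x)=x+\delta(\bar w(x))\,n(x)
\]
acts as $I+\delta A$ on tangent vectors and sends $Vn$ to $(V+\delta')n+\delta V\beta$. Hence $X$ is a local diffeomorphism. Locally we may define $\tilde w=\bar w\circ X^{-1}$, and at $X(x)$ this function has
\[
\tilde n=n,\qquad\tilde V=V+\delta',\qquad\tilde\kappa=\operatorname{tr}\big(A(I+\delta A)^{-1}\big) .
\]
The preimage of $\tilde V\tilde n$ under the differential is $Vn-\delta V(I+\delta A)^{-1}\beta$. Since $DV=-V\beta$, the derivative of $\tilde V$ along the gradient lines of $\tilde w$ equals
\[
\dot V+\delta''+\delta V^2\,\beta\cdot(I+\delta A)^{-1}\beta .
\]
Using \eqref{id} for $\bar u$ and for $\tilde u=\phi(\tilde w)$, we find
\begin{equation}\label{disp}
\Delta\tilde u-F(\tilde u,|\nabla\tilde u|)=p\,\tilde V^{-3}\big(-\delta''-\hat a\delta'+O(|\delta'|+|\delta|m)\big) .
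\end{equation}

Let $C_1$ be a large constant, $t_*$ a record close to $T$, and $0\le\ep\le T-t_*$. On $[t_*,T)$ we solve
\begin{equation}\label{delta}
g'+\theta ag=C_1\Big(g+\delta m+\frac1p\Big),\qquad g(t_*)=\frac{\ep_0}8,\qquad\delta(t)=\ep+\int_t^Tg .
\end{equation}
Since $\int_{t_*}^T(1+m)$ is small, the variation of constants formula turns \eqref{delta} into a fixed point problem for a contraction in the sup norm. The solution depends continuously on $\ep$ and satisfies
\[
0<g\le\ep_0/4,\qquad\delta(t_*)\ge\ep_0\lambda(t_*)/8 .
\]
By \eqref{disp}, the displacement by $\delta$ gives a lower barrier, and the displacement by $-\delta$ gives an upper barrier.

\smallskip\noindent\emph{Step 3: comparison.} Put $u=+\infty$ outside $\Omega$. We claim that
\begin{equation}\label{trap}
u(x-\delta n)\le\bar u(x)\le u(x+\delta n)\qquad\hbox{in }\{t_*\le\bar w<T\},
\end{equation}
where $\delta=\delta(\bar w(x))$ and $n=n(x)$. Let first $\ep>0$. By Step 1,
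\[
d(x-\delta n)\ge d(x)+\delta/2,\qquad d(x+\delta n)\le d(x)-\delta/2 .
\]
As $\delta\ge\ep$, \eqref{trap} holds when $\bar w$ is close to $T$. It also holds on $\{\bar w=t_*\}$: apply Lemma \ref{first} to $\bar u$ and to $u$ with $\eta=\ep_0/40$, and note that $\delta(t_*)/2>2\eta\lambda(t_*)$. If one of the inequalities failed, the corresponding difference would have a positive interior maximum. As $X$ is a local diffeomorphism, this contradicts the barrier property. Letting $\ep\to0$, we get \eqref{trap} for $\ep=0$, which we assume from now on.

\smallskip\noindent\emph{Step 4: the displacement is $o(\lambda)$.} The right-hand side of the equation in \eqref{delta} is integrable and $\int^Ta=\infty$, so $g(t)\to0$. Integrating the variation of constants formula and using Lemma \ref{scale}, we obtain
\[
\delta(t)=g(t)\lambda(t)+C_1\int_t^T\lambda\Big(g+\delta m+\frac1p\Big)\le g(t)\lambda(t)+C(T-t)\big(\delta(t)+\lambda(t)\big) .
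\]
Hence $\delta(t)=o(\lambda(t))$.

Let $z$ be close to $\partial\Omega$ and $t=\bar w(z)$. The maps $x\mapsto z\pm\delta(\bar w(x))n(x)$ send the closed ball $\overline B_{2\delta(t)}(z)$ into itself. By Brouwer's theorem, $z$ can be written both as $x-\delta n$ and as $x+\delta n$ with points $x$ of this ball. Then \eqref{trap} gives
\begin{equation}\label{close}
|\phi^{-1}(u(z))-\bar w(z)|\le4\delta(t)=o(\lambda(t)) .
\end{equation}

\smallskip\noindent\emph{Step 5: rescaling.} With $\lambda=\lambda(t)$ and $p=p(t)$, set for $|\xi|<c$
\[
U(\xi)=\frac{u(z+\lambda\xi)-\phi(t)}{\lambda p},\qquad\bar U(\xi)=\frac{\bar u(z+\lambda\xi)-\phi(t)}{\lambda p} .
\]
By \eqref{slow} and \eqref{close}, these functions are bounded and $U-\bar U\to0$ uniformly as $d(z)\to0$. Since $h(\phi)$ and $p^q$ are at most $p'$, \eqref{slow} also shows that both satisfy $|\Delta U|\le C(1+|\nabla U|^2)$. The interior $C^{1,\gamma}$ estimates for bounded solutions of such inequalities \cite[Ch.~4]{LU} imply that $\nabla U(0)-\nabla\bar U(0)\to0$. This means that $\nabla u(z)/p-n(z)/V(z)\to0$. Finally $P(u(z))/p\to1$ by \eqref{slow} and \eqref{close}, and Step 1 completes the proof.
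\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part B]
We follow the blow-up argument of \cite{PV}. The function $v=e^{-u}$ vanishes on $\partial\Omega$ and satisfies $\Delta v=-(h(u)+O(1))v\le C_0v$. Hence $v\ge cd$ by Hopf's lemma. The first inequality in \eqref{sand} was obtained without using case A. Here $(e^{-s}R_1)'\le(h+C)e^{-2s}+K_1e^{-s}$, so $R_1\le Ce^s$, and therefore $v\le Cd$. Since $h$ is monotone, $h(s)e^{-2s}\to0$, whence $d\,\Delta v\to0$.

Let $d_k=d(x_k)\to0$, and take coordinates centred at the projection of $x_k$ on $\partial\Omega$, with first axis along the inner normal. A subsequence of $v(d_k\xi)/d_k$ converges in $C^1_{\rm loc}(\{\xi_1>0\})$ to a harmonic function lying between $c\xi_1$ and $C\xi_1$. By reflection and Liouville's theorem, the limit is a positive multiple of $\xi_1$. As $\nabla u=-\nabla v/v$, the conclusion follows.
\end{proof}

We turn to the optimality of the class $C^{1,1}$. The next theorem applies, for instance, to the $C^{1,\gamma}$ domain $\{|x_1|^{1+\gamma}+|x'|^2<1\}$, $0<\gamma<1$.

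\begin{theorem}\label{sharp}
Let $\Omega$ be a bounded convex domain which is not of class $C^{1,1}$. There is a smooth increasing function $h$, satisfying \eqref{KO}, such that every large solution of $\Delta u=h(u)$ in $\Omega$ satisfies
\[
\liminf_{d(x)\to0}|\nabla u(x)|=0 .
\]
\end{theorem}

Large solutions do exist here, by \cite{K}.

\begin{proof}
If every point of $\Omega$ near $\partial\Omega$ had a unique nearest boundary point, $\Omega$ would satisfy a uniform interior ball condition \cite[Theorem 4.8]{Fe}. Being convex, it would be $C^{1,1}$. So there are points $x_k$, each with two nearest boundary points, such that $d_k=d(x_k)\to0$. We may assume $d_{k+1}<d_k/2$ and $d_1<\min\{1,\max d\}$.

We shall construct a smooth nonincreasing function $b$ on $(0,\infty)$, equal to $1$ on $[d_1,\infty)$, and define $\Phi$ by
\[
\Phi'(r)=-\exp\int_r^{d_1}b,\qquad\Phi(\infty)=0 .
\]
We shall have $\Phi(0^+)=\infty$. As $\Phi''=b|\Phi'|$ is decreasing, $\Phi''=h(\Phi)$ for a smooth increasing $h$. It equals $s$ for $0<s\le1$, and we put $h(s)=s$ for $s\le0$. The identity $\Phi'^2=2H(\Phi)$ gives \eqref{KO}.

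Suppose that $b$ is already defined on $[d_k,\infty)$. This determines $s_k=\Phi(d_k)$, $\Phi'(d_k)$ and $h(s_k)$. Below, $c_k$ and $C_k$ do not depend on the values of $b$ on $(0,d_k)$. Given a small $\eta>0$, to be fixed later, choose $\Lambda\ge\max\{N/\eta^2,b(d_k)\}$. Let $b=\Lambda$ on $[d_{k+1},d_k-1/\Lambda]$, and interpolate smoothly and monotonically on $[d_k-1/\Lambda,d_k]$. We take $\Lambda$ so large that $\Phi(d_{k+1})\ge k$. Observe that $\Phi(d_k-1/\Lambda)\le s_k+C_k\eta$.

\smallskip\noindent\emph{Lower bound.} Comparison with one-dimensional solutions in supporting half-spaces gives $u\ge\Phi(d)$. Thus $u\ge s_k$ on the boundary of $\Omega_k=\{d>d_k\}$, while $\Delta u\le h(s_k)$ where $u<s_k$. Because $x_k$ has two nearest points, $\Omega_k$ lies in a wedge of opening $\omega<\pi$ whose edge contains $x_k$. Take polar coordinates $(\varrho,\vartheta)$ about the edge, with $|\vartheta|<\omega/2$, and let $1<\gamma<\gamma'<\min\{2,\pi/\omega\}$. The function $\varrho^\gamma\cos(\gamma'\vartheta)$ is positive in $\Omega_k$, and its Laplacian is at most $-c_k$ there. Hence
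\[
u(x)\ge s_k-C_k|x-x_k|^\gamma\qquad\hbox{in }\Omega_k .
\]

\noindent\emph{Upper bound.} Let $d(x_0)\ge d_k+4\eta$ and
\[
w(x)=d_k-\frac1\Lambda-(1-\eta)\big(\sqrt{|x-x_0|^2+\eta^2}-\eta\big) .
\]
The set $\{w>0\}$ is a ball compactly contained in $\Omega$. In this ball $b(w)\ge\Lambda$, so
\[
\Delta\Phi(w)-h(\Phi(w))=|\Phi'(w)|\big(-\Delta w-b(w)(1-|\nabla w|^2)\big)\le|\Phi'(w)|\Big(\frac N\eta-\Lambda\eta\Big)\le0 .
\]
Therefore $u(x_0)\le\Phi(w(x_0))\le s_k+C_k\eta$.

\smallskip
Since $d$ is concave, for every small $r$ there is a ball $B=B_{c_kr}(z)\subset B_r(x_k)$ on which $d\ge d_k+c_kr$. Choose $\eta=r^\gamma$. For small $r$ the two bounds give $|u-s_k|\le C_kr^\gamma$ in $B$. Then $u-3C_kr^\gamma|x-z|^2/(c_kr)^2$ attains its maximum over $\overline B$ at an interior point, where $|\nabla u|\le6C_kr^{\gamma-1}/c_k$. We fix $r<d_k$ so small that this is less than $1/k$, and pass to the next index.
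\end{proof}

\section{On uniqueness for a general absorption}

We return to the original $h$, which is only continuous and nondecreasing.

\begin{theorem}\label{uniq}
Let $u_1,u_2$ be solutions of \eqref{eq}--\eqref{bc}.
\begin{itemize}
\item[(i)] If $\Omega$ is of class $C^1$ and $0\le q\le1$, then $u_1-u_2\to0$ at $\partial\Omega$. If moreover $q\in\{0,1\}$, or $h$ is strictly increasing, then $u_1=u_2$.
\item[(ii)] If $\Omega$ is of class $C^{1,1}$ and $1<q\le2$, then $u_1-u_2$ is constant. The constant is zero unless $h$ is constant on some half-line $[s,\infty)$.
\end{itemize}
\end{theorem}

We compare $u_1(x)$ with the values of $u_2$ on an outward cone which opens up as $x$ approaches the boundary. The computation is modelled on Caffarelli's sup-convolutions with variable radius \cite{Ca}. The local translation used afterwards in (i) comes from Marcus and V\'eron \cite{MV}.

Adding a constant to $h$ and $f$, we assume $h(u_i)\ge0$. Let $\varrho\in C^1(\R^N)$ be such that $\Omega=\{\varrho<0\}$ and $\nabla\varrho=\nu$ on $\partial\Omega$. Fix a large $\Lambda=\Lambda(N)$, and then $\eta>0$ with $\Lambda\eta$ small. Mollifying $\varrho$ at a small scale $r$, we get a smooth $\sigma$ such that, within distance $\eta r$ of $\partial\Omega$,
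\[
|\sigma|\le2\eta r,\qquad|\nabla\sigma-\nabla\varrho|+\big||\nabla\sigma|-1\big|+r|\nabla^2\sigma|+r^2|\nabla^3\sigma|\le\eta .
\]
For $\ep>0$ write $\xi=y-x$ and $\br=\sqrt{\ep^2+|\xi|^2}$, and set
\[
Y=\Big(2+\frac\sigma r+\Lambda\frac{\sigma^2}{r^2}\Big)\nabla\sigma,\qquad\Psi(x,y)=Y(x)\cdot\xi-\br,
\]
\[
S_\ep(x)=\{y\in\Omega:\ |\xi|\le\eta r/2,\ \Psi(x,y)\ge0\} .
\]
If $d(x)$ is small and $y\in S_\ep(x)$, then $\nabla\sigma(x)\cdot\xi\ge\br/3$. Hence $\varrho$ increases along the segment $[x,y]$, by at least $\br/4$, and so
\begin{equation}\label{short}
\ep\le\br\le8d(x) .
\end{equation}

\begin{lemma}\label{two}
Let $\chi$ be a bounded $C^1$ function near $\partial\Omega$ in $\Omega$. Assume that $\Delta\chi\le-2\|f\|_\infty-1$ and that $\nabla\chi$ makes an angle at most $\pi/6$ with $\nabla\sigma$. There is $\delta_0>0$ such that, for $\delta\le\delta_0$ and $0<\ep<\delta/4$, the function
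\[
u_1(x)-\chi(x)-u_2(y),\qquad0<d(x)\le\delta,\quad y\in S_\ep(x),
\]
attains its maximum. At a maximum point either $d(x)=\delta$ or $u_1(x)<u_2(y)$.
\end{lemma}

\begin{proof}
The maximum exists by \eqref{short} and \eqref{bc}. Suppose that it is attained at $(x,y)$ with $d(x)<\delta$ and $u_1(x)\ge u_2(y)$. By \eqref{short}, only the constraint $\Psi\ge0$ can be active. Denoting by $Y'$ the Jacobian matrix, put
\[
\zeta=\nabla_y\Psi=Y-\xi/\br,\qquad\zeta'=-\nabla_x\Psi=\zeta-(Y')^{t}\xi .
\]
We have $\zeta\cdot\nabla\sigma\ge1/2$ and $|\zeta|\le4$. For some Lagrange multiplier $\ell\ge0$,
\[
\nabla u_2(y)=\ell\zeta,\qquad\nabla u_1(x)=\ell\zeta'+\nabla\chi(x) .
\]
The estimates on $\sigma$ give
\[
(Y')^{t}\xi=r^{-1}\big((\nabla\sigma\cdot\xi)\nabla\sigma+O(\Lambda\eta)|\xi|\big),\qquad\Delta Y\cdot\xi\ge\frac{\Lambda\br}{2r^2} .
\]
Thus $\zeta\cdot(Y')^{t}\xi\ge\br/(8r)$ and $|(Y')^{t}\xi|\le2\br/r$. For small $\delta_0$ it follows that $k:=|\zeta'|/|\zeta|\le1$. Also $\zeta'$ makes an angle less than $\pi/3$ with $\nabla\sigma$, so $\zeta'\cdot\nabla\chi\ge0$. Therefore
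\begin{equation}\label{grad}
|\nabla u_1(x)|\ge k|\nabla u_2(y)| .
\end{equation}

Choose a matrix $R$, equal to $k$ times a rotation, with $R^{t}\zeta=\zeta'$ and $|R-I|\le C\br/r$. For a unit vector $e$, the function $s\mapsto\Psi(x+se,y+sRe)$ has zero derivative at $s=0$. Its second derivative there is
\[
Q(e)=\partial_{ee}Y\cdot\xi+2\,Y'e\cdot(R-I)e+O\big(|R-I|^2/\br\big) .
\]
The mean of $Q$ over the unit sphere satisfies $\bar Q\ge(\Lambda/(2N)-C)\br/r^2$, with $C=C(N)$. So $\bar Q>0$ by the choice of $\Lambda$. Consequently, for small $s$, the pairs
\[
\Big(x+se,\ \ y+sRe-\frac{s^2}2\big(Q(e)-\bar Q\big)\frac\zeta{|\zeta|^2}\Big)
\]
are admissible. We compare them with $(x,y)$ and average over $e$. Since $u_2$ is $C^1$ and $Q-\bar Q$ has mean zero, the correction along $\zeta$ contributes $o(s^2)$. What remains are the spherical means of $u_1-\chi$ at radius $s$ and of $u_2$ at radius $ks$. Dividing by $s^2$, letting $s\to0$ and using the equation, we obtain
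\[
h(u_1(x))+|\nabla u_1(x)|^q+\|f\|_\infty+1\le k^2\big(h(u_2(y))+|\nabla u_2(y)|^q+\|f\|_\infty\big) .
\]
This contradicts \eqref{grad}, because $k^2\le k^q\le1$ and $h(u_1(x))\ge h(u_2(y))\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniq}]
(i) Apply Lemma \ref{two} with $\chi=M(\sigma-\sigma^2/r)$, $M$ large. It gives $u_1(x)\le u_2(y)+C$ for $d(x)\le\delta_0$ and $y\in S_\ep(x)$, with $C$ independent of $\ep$. Let $x_0\in\partial\Omega$, $e=\nu(x_0)$, and let $B$ be a small ball centred at $x_0$. If $x\in B$ and $x+2\ep e\in\Omega$, then $x\in\Omega$ and $x+2\ep e\in S_\ep(x)$. At such points put
\[
z_\ep(x)=\big(u_1(x)-u_2(x+2\ep e)\big)^+,
\]
and put $z_\ep=0$ elsewhere in $B$. This function is locally Lipschitz, bounded independently of $\ep$, and zero in $B\setminus\Omega$. Since $q\le1$, it satisfies $\Delta z_\ep\ge-|\nabla z_\ep|-C$. The boundary H\"older estimate for subsolutions \cite[Theorems 8.26, 8.27]{GT} gives $z_\ep(x)\le C|x-x_0|^\gamma$, uniformly in $\ep$. Letting $\ep\to0$ and exchanging $u_1$ and $u_2$, we get $u_1-u_2\to0$ at $x_0$.

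If $u_1\not\equiv u_2$, then $z=u_1-u_2$, say, has a positive interior maximum. If $h$ is strictly increasing, $z$ is strictly subharmonic near that point, which is impossible. If $q\in\{0,1\}$, then $\Delta z\ge-|\nabla z|$ in $\{z>0\}$, and the strong maximum principle gives a contradiction.

\smallskip
(ii) By Theorem \ref{main}, $\nabla u_i/|\nabla u_i|-\nu\to0$. Hence $u_2(y)\ge u_2(x)$ for $y\in S_\ep(x)$ and $d(x)$ small. Apply Lemma \ref{two} with $\chi=-Md^2$, $M$ large, and let $\ep\to0$. For $z=u_1-u_2$ and all small $\delta$ we obtain
\begin{equation}\label{quad}
\sup_{\{d\le\delta\}}z\le\max_{\{d=\delta\}}z^++M\delta^2 .
\end{equation}
In particular $z_*=\sup_\Omega z$ is finite. Suppose that $z_*>0$ and that $z$ is not constant. In $\{z>0\}$ we have $\Delta z\ge\mathbf b\cdot\nabla z$, where $\mathbf b$ is the average of $q|\xi|^{q-2}\xi$ over the segment joining $\nabla u_2$ to $\nabla u_1$. So $z<z_*$ in $\Omega$, and the left-hand side of \eqref{quad} equals $z_*$.

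Near $\partial\Omega$ we have $\mathbf b\cdot\nabla d\le0$. Thus, for $L>K_1$ and $c>0$, the function $z+c(e^{Ld}-1)$ has no local maximum in $\{z>0\}\cap\{d<\delta_1\}$, where $\delta_1$ is small and fixed. If $c$ is small, this function is at most $z_*$ on $\{d=\delta_1\}$ and where $z\le0$. Its upper limit at $\partial\Omega$ is also at most $z_*$. Hence $z\le z_*-cLd$ for $d\le\delta_1$, which contradicts \eqref{quad} for small $\delta$.

So $z$ is constant or nonpositive, and by symmetry it is constant. If the constant is not zero, then $h(s+z)=h(s)$ for all large $s$, and $h$ is eventually constant.
\end{proof}

We do not know whether (i) holds in all Lipschitz domains, or whether (ii) holds in all $C^1$ domains. We also point out that Theorem \ref{sharp} concerns $q=0$ only; for $q>1$ we do not claim that $C^{1,1}$ is the optimal class in Theorem \ref{main}.

\section{Appendix: On the curvature of the level sets}

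Here we prove Proposition \ref{model}, with the notation and the smooth function $h$ of Section 2. The proof is a continuity argument combined with a maximum principle of Bernstein type. The point is that $h'$ does not appear in the equation satisfied by $A$.

Approximate $\Omega$ by smooth domains whose signed distances $d_j$ converge uniformly to $d$, are smooth in $\{|d_j|\le r_0\}$, and satisfy $|\nabla^2d_j|\le K_0$ there, with $r_0$ and $K_0$ independent of $j$. Matrix norms are Euclidean. Put $K=K_0+1$, $y=T-d_j$, and for $0<\tau<T$ consider
\begin{equation}\label{dir}
\Delta v=F(v,|\nabla v|)\ \hbox{ in }\omega_\tau=\{0<y<\tau\},\qquad v=\phi(y)\ \hbox{ on }\partial\omega_\tau .
\end{equation}
We modify $|\xi|^q$ for $|\xi|<1/2$ so as to make it smooth. This is harmless, since our barriers and the final solution have larger gradients. In Steps 1--5 the constants do not depend on $j$, $\tau$, $T$. We set
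\[
\lambda_\tau(t)=\int_t^\tau\exp\Big(-\theta\int_t^ra\Big)dr,\qquad\mu(t)=\min\{t,\lambda_\tau(t)\} .
\]
Then $\lambda_\tau\le\min\{\lambda,\tau-t\}$ and $\lambda_\tau'=-1+\theta a\lambda_\tau$. By Lemma \ref{scale}, $\lambda_\tau$ and $\mu$ are uniformly Lipschitz, and $a\le C/\lambda_\tau\le C/\mu$.

\medskip\noindent\emph{Step 1: barriers.} We claim that there are solutions $V_\pm$ of $\dot V=G(t,V)\pm4NK_0$ on $[0,\tau]$ such that
\[
\int_0^\tau V_\pm=\tau,\qquad|V_\pm-1|\le C\tau .
\]
Indeed, as long as $Z=V-1$ satisfies $|Z|\le\ep_0$, we have $\dot Z=-\hat aZ\pm4NK_0$. Hence $|Z|\le|Z(0)|+4NK_0\tau$ and
\[
\int_0^\tau Z=Z(0)\int_0^\tau e^{-\int_0^t\hat a}\,dt+O\Big(\int_0^\tau\lambda_\tau\Big) .
\]
By \eqref{slow} the coefficient of $Z(0)$ is at least $c\min\{\tau,\lambda(0)\}$. Since $0$ is a record, the last integral is at most $\tau\min\{\tau,\lambda(0)\}$. So $\int_0^\tau Z$ changes sign as $Z(0)$ ranges over $[-C\tau,C\tau]$, and the claim follows for small $T$.

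Define $w_\pm$ by $y=\int_0^{w_\pm}V_\pm$. By \eqref{id}, $\phi(w_+)$ is a supersolution and $\phi(w_-)$ a subsolution of \eqref{dir}, and both take the prescribed boundary values. They are ordered, since $h'>0$. By the method of sub- and supersolutions under quadratic growth \cite{AC}, \eqref{dir} has a solution $v=\phi(w)$ with $w_-\le w\le w_+$. It is unique and smooth up to the boundary. By Schauder estimates and uniqueness, it depends continuously on $\tau$ in $C^2$, once the layers are identified by stretching the normal coordinate. The barriers show that $|V-1|\le C\tau$ on $\partial\omega_\tau$.

In Steps 2--5 we assume that
\begin{equation}\label{boot}
|V-1|\le\ep_0,\qquad|A|\le K\qquad\hbox{in }\overline{\omega_\tau},
\end{equation}
and we prove, with $m(t)=\max_{\{w=t\}}|\nabla n|^2$, that
\begin{equation}\label{gain}
|V-1|\le C\tau,\qquad\int_0^\tau m\le C\tau,\qquad|A|^2\le K_0^2+C\tau .
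\end{equation}
The first inequality is immediate. Every point lies on a gradient line issuing from $\{y=0\}$, and along it $\dot V=-\hat a(V-1)+V^2\kappa$.

\medskip\noindent\emph{Step 2: the equations for $n$ and $A$.} Let $\rho=|\nabla v|=p/V$. Differentiating \eqref{dir} gives $\Delta(\rho n)=h'(v)\rho n+F_\rho\nabla\rho$. We take the tangential part, and use that $\nabla\log\rho=\beta+(F/\rho-\kappa)n$ and $n\cdot\Delta n=-|\nabla n|^2$. The result is
\begin{equation}\label{n}
\cL n=2\kappa\beta-2A\beta-|\nabla n|^2n,\qquad\cL=\Delta+\alpha\,\partial_n,\quad\alpha=\frac{2h(v)+(2-q)\rho^q}\rho .
\end{equation}
Since $Dv=0$, we have $D\alpha=\rho\alpha_\rho\,\beta$, so $|D\alpha|\le\alpha|\beta|$. Moreover $\theta a\le V\alpha\le2a$. From $\Delta w=-V^{-3}G$ we find $\cL w=-V^{-2}G_V$, whence for any function $\Gamma(t)$
\begin{equation}\label{Lw}
\cL\,\Gamma(w)=V^{-2}(\Gamma''+\hat a\,\Gamma') .
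\end{equation}

The commutator $[D_i,\partial_n]$ is a first order operator with coefficients $O(|\nabla n|)$. Therefore $D_i\beta_j=\partial_nA_{ij}+O(|\nabla n|^2)$. Also $\Delta n_j=\partial_iA_{ij}+\partial_n\beta_j+\kappa\beta_j$. With \eqref{n}, this yields
\begin{equation}\label{beta}
|D\beta|+|\partial_n\beta+\alpha\beta|\le C\big(|\nabla A|+|\nabla n|^2\big),
\end{equation}
and consequently $|\nabla^2n|\le C(|\nabla A|+\alpha|\nabla n|+|\nabla n|^2)$.

Next we apply $D_i$ to \eqref{n}. The derivative of the right-hand side and the commutator $[\Delta,D_i]n$ are both $O(|\nabla n||\nabla^2n|+|\nabla n|^3)$. Further,
\[
[\alpha\partial_n,D_i]n=\alpha[\partial_n,D_i]n-(D_i\alpha)\beta=O(\alpha|\nabla n|^2) .
\]
We conclude that
\begin{equation}\label{A}
|\cL A|\le C\big(|\nabla n||\nabla A|+(\alpha+|\nabla n|)|\nabla n|^2\big) .
\end{equation}

\medskip\noindent\emph{Step 3: pointwise bounds.} Let $w(x_0)=t\in(0,\tau)$ and $\mu=\mu(t)$. For small $c$, the ball $B=B_{c\mu}(x_0)$ lies in $\omega_\tau$. In $B$ we have $\mu(w)\ge\mu/2$ and $|\Delta w|+\alpha\le C/\mu$. After rescaling $B$ to unit size, $(w-t)/\mu$ is locally bounded in $W^{2,r}$ for every finite $r$. Hence $\nabla n$ is locally bounded in every $L^r$, and by \eqref{n} so is $\nabla^2n$. In the original variables this gives $|\nabla n|\le C/\mu(w)$ throughout $\omega_\tau$.

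Now \eqref{A} implies $|\Delta A|\le C\mu^{-1}(|\nabla A|+\sup_B|\nabla n|^2)$ in $B$. Let $M=\sup_{(0,\tau)}\mu m$, which is finite. Since $|A|\le K$, the interior gradient estimate and \eqref{beta} give
\[
|\nabla A|+|D\beta|\le C(1+M)/\mu\qquad\hbox{on }\{w=t\} .
\]
Along a geodesic $\gamma$ of this compact hypersurface, $\log V$ is $O(\tau)$. Its first derivative is $-\beta\cdot\gamma'$, and its second derivative is bounded by $|D\beta|$, because $\gamma''$ is normal. By Landau's inequality, $|\beta|^2\le C\tau(1+M)/\mu$. As $|\nabla n|^2=|A|^2+|\beta|^2$ and $\mu\le\tau$, we get $M\le C\tau(1+M)$. For small $T$ it follows that
\begin{equation}\label{point}
m\le C\tau/\mu,\qquad|\nabla A|\le C/\mu(w) .
\end{equation}

\medskip\noindent\emph{Step 4: the integral bound.} By \eqref{beta} and \eqref{point}, along gradient lines
\begin{equation}\label{line}
\dot\beta=-\hat a\beta+O(1/\mu) .
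\end{equation}
Let $t_1=c\lambda_\tau(0)$, with $c$ small. Since $\lambda_\tau$ is Lipschitz, on $(0,t_1]$ we have $\mu=t$ and $a\le C/t_1$, while on $[t_1,\tau)$ we have $\mu\ge c'\lambda_\tau$. At the level $t_1$, \eqref{point} gives $|\beta|^2\le C\tau/t_1$. Integrating \eqref{line} backwards, we find $|\beta|\le C(\sqrt{\tau/t_1}+\log(t_1/t))$ for $t\le t_1$. Hence $\int_0^{t_1}m\le C\tau$.

For $t\ge t_1$ we have $|\beta|\le W(t)$, where $W'=-\theta aW+C/\lambda_\tau$ and $W(t_1)^2=C\tau/t_1$. Now
\[
(\lambda_\tau W^2)'=-W^2-\theta a\lambda_\tau W^2+2CW\le-\tfrac12W^2+2C^2,
\]
and $\lambda_\tau W^2\le C\tau$ at $t_1$. Thus $\int_{t_1}^\tau W^2\le C\tau$, which proves the second inequality in \eqref{gain}.

\medskip\noindent\emph{Step 5: the maximum principle.} By \eqref{A}, Young's inequality and the bound $\alpha+|\nabla n|\le C/\mu$,
\[
\cL|A|^2=2|\nabla A|^2+2A\cdot\cL A\ge-C\,m(w)/\mu(w) .
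\]
Define $\Gamma\in C^2(0,\tau)$ by $\Gamma(t_1)=\Gamma'(t_1)=0$ and
\[
\Gamma''+2a\Gamma'=-m/\mu\ \hbox{ on }(0,t_1],\qquad\Gamma''+\theta a\Gamma'=-m/\mu\ \hbox{ on }[t_1,\tau) .
\]
Then $\Gamma'\ge0$ on the first interval and $\Gamma'\le0$ on the second. So $\Gamma''+\hat a\Gamma'\le-m/\mu$ for every admissible $\hat a$. Moreover
\[
\int_0^{t_1}|\Gamma'|\le C\int_0^{t_1}\!\!\int_t^{t_1}\frac{m(r)}r\,dr\,dt=C\int_0^{t_1}m,\qquad\int_{t_1}^\tau|\Gamma'|=\int_{t_1}^\tau\frac{\lambda_\tau m}\mu\le C\int_{t_1}^\tau m .
\]
By Step 4, $\Gamma$ is continuous on $[0,\tau]$ and $|\Gamma|\le C\tau$. By \eqref{Lw}, $|A|^2-C\Gamma(w)$ is a subsolution of $\cL$ for large $C$. On $\partial\omega_\tau$ the level sets of $w$ are those of $d_j$, so $|A|\le K_0$ there. The maximum principle gives the last inequality in \eqref{gain}.

\medskip\noindent\emph{Step 6: continuity in $\tau$.} Fix $T$ so small that \eqref{gain} implies $|V-1|\le\ep_0/2$ and $|A|\le K_0+1/2$. For fixed $j$, the set of $\tau\in(0,T)$ for which \eqref{boot} holds is then both open and closed. It remains to check that it contains all small $\tau$.

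For $x_0\in\{y=0\}$, let $\zeta(\xi)=\tau^{-2}(v-\phi(y))(x_0+\tau\xi)$. By Step 1, $\zeta$ is bounded as $\tau\to0$. It vanishes on the boundary and solves
\[
\Delta\zeta=F\big(\phi(y)+\tau^2\zeta,\,|p(y)\nabla y+\tau\nabla\zeta|\big)-F\big(\phi(y),p(y)\big)-p(y)\Delta y,
\]
where $y$ and its derivatives are evaluated at $x_0+\tau\xi$. By the standard estimates under quadratic growth \cite[Ch.~4]{LU}, $\zeta$ is locally bounded in $C^{2,\gamma}$ up to the boundary. Any limit as $\tau\to0$ is a bounded function in a slab, with constant Laplacian and zero boundary values. It therefore depends only on the normal variable. Hence the gradient and the tangential second derivatives of $v-\phi(y)$ tend uniformly to $0$. So $V\to1$ and $\limsup_{\tau\to0}\max|A|\le K_0$. We conclude that \eqref{boot} and \eqref{gain} hold for all $\tau<T$.

\medskip\noindent\emph{Step 7: passage to the limit.} Let $j\to\infty$ and $\tau=\tau_j\to T$. By interior estimates, a subsequence of the functions $w$ converges, with all derivatives, locally uniformly in $\{0<d<T\}$. Call the limit $\bar w$. The inequalities between $\bar w$ and $d$ follow from $w_-\le w\le w_+$ and $1/2\le V_\pm\le2$. The bounds on $V$ and $A$ pass to the limit, and $\int_0^Tm<\infty$ by Fatou's lemma. This proves Proposition \ref{model}.\qed

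\end{document}
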